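\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\eb}{\bar e}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}
\title{The vertex-degree covering density of the tetrahedron is $19/27$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $c_1(n,K_4^{(3)})$ be the largest minimum vertex degree of an $n$-vertex $3$-graph in which some vertex lies in no tetrahedron, and let $c_1(K_4^{(3)})$ be the corresponding limiting density. Falgas-Ravry, Markstr\"om and Zhao [Combin. Probab. Comput. 30 (2021) 175--199] showed, with the help of a flag algebra computation, that $\frac{19}{27}\le c_1(K_4^{(3)})\le\frac{19}{27}+7.4\times10^{-9}$. They conjectured that the lower bound is tight.

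We prove that every graph with $n$ vertices and $m\ge\frac{19}{54}n^2$ edges has a vertex in at least $m-\frac{11}{54}n^2$ triangles, and we characterize equality. It follows that $c_1(n,K_4^{(3)})=\frac{19}{54}n^2-O(n)$, and hence $c_1(K_4^{(3)})=\frac{19}{27}$. The proof is a weighted double counting and needs no computer.
\end{abstract}

\section{Introduction}

A graph with more edges than Mantel's theorem allows contains many triangles, and one may ask how strongly they must concentrate. Razborov \cite{Raz} determined their minimum number asymptotically at every edge density. Edwards (unpublished) and, independently, Khad\v{z}iivanov and Nikiforov \cite{KN} proved that an $n$-vertex graph with more than $n^2/4$ edges has an edge in more than $n/6$ triangles; see also \cite{BN}. Recently, Zhao, You, Zeng and Zhang \cite{ZYZZ} obtained the sharp spectral form of this theorem. They add the Perron equations at the vertices of a triangle, and sort all other vertices by the number of neighbors they have in it.

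Falgas-Ravry, Markstr\"om and Zhao \cite{FMZ} studied the concentration of triangles at a vertex. Let $t(x)$ be the number of triangles of a graph $G$ containing the vertex $x$, let $t_{\max}(G)=\max_x t(x)$, and put
\[
\tau(\rho)=\liminf_{n\to\infty}\min\Big\{t_{\max}(G)\big/\tbinom{n-1}{2}\;:\;G\text{ has $n$ vertices and at least }\rho\tbinom n2\text{ edges}\Big\}.
\]

Their motivation was a covering problem. A $3$-graph has an \emph{$F$-covering} if each of its vertices lies in a copy of $F$. Let $c_1(n,F)$ be the largest minimum vertex degree of an $n$-vertex $3$-graph with no $F$-covering, and let $c_1(F)=\lim_{n\to\infty} c_1(n,F)/\binom{n-1}{2}$. Coverings arose in the work of Han, Zang and Zhao \cite{HZZ} on perfect tilings. For the tetrahedron $K_4^{(3)}$, the codegree version of the problem was solved by Falgas-Ravry and Zhao \cite{FZ}. For vertex degrees, the best previous bounds are the following.

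\begin{theorem}{\rm(\cite{FMZ})}\label{old}
$\frac{19}{27}\le c_1(K_4^{(3)})\le\frac{19}{27}+7.4\times10^{-9}$.
\end{theorem}

The upper bound comes from a numerical flag algebra computation. In \cite{FMZ} the covering problem is shown to be a special instance of the triangle-degree problem, and a formula for $\tau(\rho)$ is proposed. At $\rho=\frac{19}{27}$ the prediction reads as follows.

\begin{conjecture}{\rm(\cite{FMZ})}\label{conj}
$\tau(\frac{19}{27})=\frac8{27}$ and $c_1(K_4^{(3)})=\frac{19}{27}$.
\end{conjecture}

Sharp bounds on $t_{\max}$ were obtained in \cite{FMZ} for tripartite graphs. These have at most $n^2/3$ edges, so they do not reach the density $\frac{19}{27}$. In this paper we prove Conjecture \ref{conj}.

\subsection{Main results}

\begin{theorem}\label{t1}
Let $G$ be a graph with $n$ vertices and $m\ge\frac{19}{54}n^2$ edges. Then
\[
t_{\max}(G)\ge m-\frac{11}{54}n^2,
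\]
with equality if and only if $G$ is the join of three triangle-free $\frac n{27}$-regular graphs of order $\frac n3$.
\end{theorem}

\begin{theorem}\label{t2}
For every $n\ge4$ we have $c_1(n,K_4^{(3)})\le\frac{19}{54}(n-1)^2$, and this is tight up to an additive term $O(n)$. In particular, $c_1(K_4^{(3)})=\frac{19}{27}$.
\end{theorem}

Theorem \ref{t1} holds for every $n$, and it gives $\tau(\frac{19}{27})=\frac8{27}$ (Corollary \ref{cor}). The constructions showing sharpness, and the passage between graphs and $3$-graphs, are from \cite{FMZ}.

\subsection{Notation}

Let $L=\frac{27+\sqrt{135}}{11}=3.510813\ldots$, so that $\frac{11}{27}L^2=2(L-1)$. Put
\[
f=L-3,\qquad N=2L-3=4.021627\ldots,\qquad u^*=\frac f3=0.170271\ldots.
\]
A decimal written without dots is exact, and $a_+=\max\{a,0\}$.

Let $G$ be a graph on a set $V$ of $n$ vertices. We give each vertex the weight $L/n$. For $S\subseteq V$, the symbol $|S|$ always denotes the \emph{weight} of $S$, and $\int_S F=\frac Ln\sum_{v\in S}F(v)$. Let $M(x)$ be the set of vertices not adjacent to $x$, including $x$ itself, and define
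\[
h(x)=|M(x)|,\qquad g(x)=h(x)-1,\qquad g(S)=\int_S g .
\]
An ordered pair $(x,y)$ with $y\in M(x)$ is a \emph{missing pair}. Every ordered pair has weight $(L/n)^2$. We write $\eb(S,T)$ for the weight of the missing pairs in $S\times T$, and $\partial(S)=\eb(S,V\setminus S)$. The missing pairs with at least one entry in $S$ have weight
\begin{equation}\label{mu}
\mu(S)=|S|+g(S)+\partial(S)=2\int_S h-\eb(S,S).
\end{equation}

\subsection{Organization}
Section \ref{pre} contains three elementary lemmas. Theorems \ref{t1} and \ref{t2} are proved in Sections \ref{p1} and \ref{p2}, and Section \ref{fur} lists some open problems.

\section{Preliminaries}\label{pre}

Let $C(u)=\frac{u(1-u^2)}{N-3u}$ and $\nu=C'(u^*)$.

\begin{lemma}\label{tan}
We have $3C(u^*)=\frac8{27}L^2-L<0.1413$ and $0.3003<\nu<0.3004$. For $s<L/3$,
\[
C(u^*+s)=C(u^*)+\nu s+T(s),\qquad\text{where}\quad T(s)=\frac{s^2(L-9s)}{9(L-3s)}.
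\]
In particular, $T(s)\ge s^2/9$ for $s\le0$, and $T(s)\ge0$ for $s\le0.39$.
\end{lemma}
\begin{proof}
Note that $N-3u^*=L=3(1+u^*)$ and $11(u^*)^2+4u^*-1=0$. These give $3C(u^*)=u^*(1-u^*)=\frac8{27}L^2-L$ and $\nu=u^*+\frac L{27}$. The polynomial $(L-3s)\big(C(u^*+s)-C(u^*)-\nu s\big)$ has a double root at $s=0$. Its coefficients of $s^2$ and $s^3$ are $3\nu-3u^*=L/9$ and $-1$.
\end{proof}

\begin{lemma}\label{n1}
Let $0\le x\le0.0936$, $x\le\Gamma\le0.132$ and $0.43-\Gamma+2x\le c\le0.75$. Put
\[
\varphi(c)=\frac{c(1+x-c)-x(1.511-x)}{2.511-c},\qquad t=\min\{\varphi(c),0.11\},
\]
and $\Theta=1.436t+0.178\Gamma+0.434cx$. Then $t\ge0.07$, and
\begin{enumerate}
\item[\rm(i)] if $c\le0.7$, then $\Theta\ge0.1564$;
\item[\rm(ii)] if $c\ge0.7$, then $\Theta+0.1(c-0.49-\Gamma-t)\ge0.1564$.
\end{enumerate}
\end{lemma}
\begin{proof}
The numerator of $\varphi$ is a quadratic in $c$ which is negative at $c=2.511$. Hence $\varphi$ is concave for $c<2.511$. Clearing denominators gives
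\begin{align*}
\varphi(0.43+x)&\ge0.1177-0.396x+0.29x^2, &\varphi(0.7)&=\frac{0.21-0.811x+x^2}{1.811},\\
\varphi(0.298+2x)&\ge0.0945-0.098x-0.6x^2, &\varphi(0.75)&=\frac{0.1875-0.761x+x^2}{1.761}.
\end{align*}
Both values in the second line exceed $0.07$, so $t\ge0.07$.

If $t=0.11$, then (i) and (ii) are immediate. It remains to prove them with $\varphi(c)$ in place of $t$. The left-hand sides are then concave in $(c,\Gamma)$ and increasing in $\Gamma$. So it suffices to examine the following points.
\[
\begin{array}{c|c|l}
 &(c,\Gamma)&\text{lower bound for the left-hand side}\\ \hline
\text{(i)}&(0.43+x,\ x)&0.169-0.205x+0.85x^2\\
\text{(i)}&(0.298+2x,\ 0.132)&0.159-0.012x\\
\text{(i)}&(0.7,\ x)&0.1665-0.162x+0.79x^2\\
\text{(ii)}&(0.7,\ x)&0.1759-0.217x+0.73x^2\\
\text{(ii)}&(0.75,\ x)&0.1682-0.174x+0.75x^2
\end{array}
\]
The linear bound exceeds $0.157$, and each quadratic has minimum above $0.1566$.
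\end{proof}

\begin{lemma}\label{n2}
Let $x\ge0$, $0\le\Gamma\le\min\{0.132,\,0.115+0.4x\}$ and $t=\min\{0.159-0.54\Gamma,\,0.11\}$. Then $t\ge0.07$, and
\begin{enumerate}
\item[\rm(i)] $(1.626-\Gamma/2)\,t\le0.2593-0.971\Gamma+\Gamma^2/3$;
\item[\rm(ii)] $1.436t+0.178\Gamma+0.434x(0.489+\Gamma)\ge0.1564$.
\end{enumerate}
\end{lemma}
\begin{proof}
The bound $t\ge0.07$ is clear. In (i), the right side minus the left side is at least $0.000766-0.01346\Gamma+0.063\Gamma^2$, which has negative discriminant. Part (ii) is immediate if $t=0.11$. Otherwise its left side is at least $0.1596-0.6(\Gamma-0.115)_++0.434x(0.489+\Gamma)$. If $\Gamma>0.115$, then $x\ge2.5(\Gamma-0.115)$, so the last term is at least $0.65(\Gamma-0.115)$.
\end{proof}

\section{The proof of Theorem \ref{t1}}\label{p1}

Throughout this section, $G$ has $n$ vertices and $m\ge\frac{19}{54}n^2$ edges, and $t(x)\le m-\frac{11}{54}n^2$ for every vertex $x$. We shall show that $G$ is one of the joins in Theorem \ref{t1}.

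Since $g(V)=L^2(1-2m/n^2)-L$, Lemma \ref{tan} gives
\begin{equation}\label{tot}
g(V)\le3C(u^*)<0.1413.
\end{equation}
Exactly $m-t(x)$ edges meet $M(x)$. Counting them as ordered pairs, we get $2Lh(x)-h(x)^2-\mu(M(x))\ge\frac{11}{27}L^2=2(L-1)$. That is,
\begin{equation}\label{loc}
\mu(M(x))\le1+2(L-1)g(x)-g(x)^2.
\end{equation}
By \eqref{mu}, this is equivalent to
\begin{equation}\label{per}
g(M(x))+\partial(M(x))\le(N-g(x))g(x).
\end{equation}
If $x$ minimizes $h$, then $\mu(M(x))\ge h(x)^2$, and \eqref{loc} yields $g(x)(L-2-g(x))\ge0$. Hence $g\ge0$ on $V$.

We begin with two counting lemmas. Given vertices $v_1,\dots,v_\ell$, let $I(v)=\{i: v\in M(v_i)\}$, and let $j(v)$ be the number of elements of $I(v)$. Put $W=\bigcup_i M(v_i)$ and
\[
\Omega=\int_V(j-1)_+,\qquad \delta_i=|\{v\in M(v_i):j(v)\ge2\}|,\qquad \pi_{ii'}=|\{v:I(v)=\{i,i'\}\}|.
\]

\begin{lemma}\label{cnt}
$\displaystyle (L-1)\sum_i g(v_i)\ge\Omega-\frac12\Omega^2-\frac12\sum_{i<i'}\pi_{ii'}^2+\sum_i\delta_ig(v_i)+g(W)$.
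\end{lemma}
\begin{proof}
A missing pair $(v,v')$ is counted in $\sum_i\mu(M(v_i))$ exactly $j(v)+j(v')-a$ times, where $a=a(v,v')$ is the number of elements of $I(v)\cap I(v')$. Put $\psi(v)=1$ if $j(v)=1$, and $\psi(v)=(j(v)-1)_+$ otherwise. Then
\[
j(v)+j(v')-a\ge\psi(v)+\psi(v')-(a-2)_+-\mathbf 1_{\{j(v)=j(v')=a=1\}}.
\]
We sum the terms $\psi$ over all missing pairs, and the subtracted terms over all pairs. With $p_i=h(v_i)-\delta_i$, this gives
\begin{align*}
\sum_i\mu(M(v_i))&\ge2\int_V\psi h-\sum_ip_i^2-\iint(a-2)_+\\
&\ge2\Omega+2g(W)+\sum_i(2p_i-p_i^2)-\iint(a-2)_+ .
\end{align*}
Since $2p_i-p_i^2=1-(\delta_i-g(v_i))^2$, it follows from \eqref{loc} that
\[
2(L-1)\sum_ig(v_i)\ge2\Omega+2g(W)+2\sum_i\delta_ig(v_i)-\Big(\sum_i\delta_i^2+\iint(a-2)_+\Big).
\]
The bracket is the integral of $a+(a-2)_+$ over the pairs with $j(v),j(v')\ge2$. This integrand is at most $(j(v)-1)(j(v')-1)$, except when $j(v)=j(v')=a=2$, where it is larger by $1$. Hence the bracket is at most $\Omega^2+\sum\pi_{ii'}^2$.
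\end{proof}

\begin{lemma}\label{set}
Let $B\subseteq V$ with $|B|=1+u$, and let $v\in V$. Put $O=M(v)\setminus B$ and $D=B\setminus M(v)$. Then
\begin{align*}
2(L-|B|)g(v)\ge{}& g(B)+u(1-u)-\partial(B)+2\eb\big(B\setminus D,\,V\setminus(B\cup O)\big)\\
&+2\int_O(h-|D|)+|D|^2-\eb(D,D).
\end{align*}
\end{lemma}
\begin{proof}
The missing pairs meeting $M(v)$ fall into three classes. Those inside $B$ have weight $|B|+g(B)-\partial(B)-\eb(D,D)$. Those meeting $O$ have weight at least $2\int_Oh-|O|^2$. The others have weight $2\eb(B\setminus D,V\setminus(B\cup O))$. By \eqref{loc}, the total is at most $2Lg(v)+2-h(v)^2$. As $h(v)=|B|-|D|+|O|$, we have
\[
h(v)^2=2|B|h(v)-|B|^2+|D|^2+|O|^2-2|O||D|.
\]
Substituting this and rearranging proves the lemma.
\end{proof}

Next we choose three vertices $x_1,x_2,x_3$ greedily. Let $U_0=\emptyset$. For $i=1,2,3$, let
\[
E_i=\{v\in V\setminus U_{i-1}:|M(v)\cap U_{i-1}|\le0.7\},
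\]
and let $x_i$ minimize $g$ on $E_i$. Put
\[
g_i=g(x_i),\qquad A_i=M(x_i),\qquad U_i=U_{i-1}\cup A_i,\qquad \omega_i=|A_i\cap U_{i-1}|.
\]
We write $\Gamma=g_1+g_2+g_3$, $\omega=\omega_2+\omega_3$, $U=U_3$, $Z=V\setminus U$ and $z=|Z|=f-\Gamma+\omega$.

\begin{lemma}\label{pri}
The vertices $x_1,x_2,x_3$ exist, and the following hold.
\begin{enumerate}
\item[\rm(i)] $g_1\le g_2\le g_3\le0.0936$, $g_1\le0.0403$ and $\Gamma\le0.115+0.4g_1\le0.1312$.
\item[\rm(ii)] $\omega\le0.3$ and $z\le0.69$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{tot}, $g_1\le g(V)/L\le0.0403$. We have $|V\setminus E_i|\le|U_{i-1}|+\partial(U_{i-1})/0.7$. By \eqref{per}, $\partial(A_1)\le(N-1)g_1$, so $|V\setminus E_2|\le1+5.32g_1$. Thus $x_2$ exists and $g_2\le g(V)/|E_2|\le0.062$. Similarly, $\partial(A_2)\le Ng_2$, so
\[
|V\setminus E_3|\le2-\omega_2+5.32g_1+6.75g_2<L,
\]
and $x_3$ exists. As $E_3\subseteq E_2$, we have $g_1\le g_2\le g_3$ and $g\ge g_1+(g_2-g_1)\mathbf 1_{E_2}+(g_3-g_2)\mathbf 1_{E_3}$. Hence every $S\subseteq V$ satisfies
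\begin{equation}\label{lev}
g(S)\ge\Gamma+(|S|-3)g_3+\omega_2(g_3-g_2)-\Delta,
\end{equation}
where $\Delta=5.32g_1(g_3-g_1)+6.75g_2(g_3-g_2)$.

(i) Taking $S=V$ gives $\Lambda:=\Gamma+fg_3-\Delta<0.1413$. The polynomial $\Lambda$ is increasing in $g_3$, and at $g_3=0.0936$ it is at least $0.0936(1+f)>0.1413$. So $g_3\le0.0936$. Within the bounds obtained so far, $\Lambda$ is increasing in all three variables.

Suppose that $0.6g_1+g_2+g_3\ge0.115$. Scale the three variables down until equality holds, and put $d=g_3-g_2$. Expanding, we get
\begin{align*}
\Lambda&\ge0.1443+g_1(6.9g_1-0.06)+d(3.375d-0.133-0.635g_1)\\
&\ge0.1443-0.0002-0.0019>0.1413,
\end{align*}
a contradiction. This proves (i).

(ii) Let $y=|A_i\cap A_{i'}|$ with $i\ne i'$. By the choice of the $x_i$, we have $y\le0.7$. Lemma \ref{cnt} for $x_i,x_{i'}$ and part (i) give $y(1-y)\le0.115(2.511-y)$. This fails at $y=0.42$ and at $y=0.7$, and hence between them by concavity. So $y\le0.42$, and $\omega\le0.42+0.7=1.12$.

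Now apply Lemma \ref{cnt} to $x_1,x_2,x_3$, for which $\Omega=\omega$ and $\delta_i\ge\omega_i$. Bound $g(U)$ by \eqref{lev}. Since $\Delta\le3.02g_3^2$, we obtain
\begin{equation}\label{om}
\omega-\frac12\omega^2-\frac12\min\{\omega^2,0.42\omega\}\le(L-2)\Gamma+\Delta-\Gamma g_3\le1.511\Gamma+0.19g_3.
\end{equation}
By (i), $\Gamma\le0.115+0.4g_1$ and $g_3\le0.115-1.6g_1$, so the right side is less than $0.208$. The left side is at least $0.21$ for $0.3\le\omega\le1.12$. Hence $\omega\le0.3$. Now \eqref{om} gives $0.7\omega\le1.701\Gamma$, so $\Gamma\ge0.41\omega$ and $z\le f+0.59\omega\le0.69$.
\end{proof}

Let $A_i'=A_i\setminus U_{i-1}$, $b_i=|A_i'\setminus E_i|$ and $\eps_i=g_i(\omega_i+b_i)$. Put $b=\sum_ib_i$ and $\eps=\sum_i\eps_i$. By the choice of $x_i$,
\begin{equation}\label{mon}
g(A_i')\ge(1+g_i)g_i-\eps_i,\qquad\text{and}\qquad \eps\le0.0936(\omega+b).
\end{equation}
Also $\eb(A_i',U_{i-1}\setminus A_i)\ge(0.7-\omega_i)b_i\ge0.4b_i$ and $\partial(A_i\cap U_{i-1})\ge\omega_i(1-\omega_i)\ge0.7\omega_i$. Summing the standard identity
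\[
\partial(A_i)+\partial(U_{i-1})-\partial(U_i)=\partial(A_i\cap U_{i-1})+2\eb(A_i',U_{i-1}\setminus A_i)
\]
over $i$, we get
\begin{equation}\label{sig}
\sigma:=\sum_i\partial(A_i)-\partial(U)\ge0.7\omega+0.8b.
\end{equation}

For $y\in Z$, let $c_i(y)=|M(y)\cap A_i|$. If $g(y)\le\frac14$ and $c_i(y)\ge\frac34$ for some $i$, choose one such $i$ and put $y$ in $Z_i$. Let $Y$ be the set of the remaining vertices of $Z$, and let $\zeta=|Y|$. Define
\begin{gather*}
z_i=|Z_i|,\qquad B_i=A_i\cup Z_i,\qquad u_i=|B_i|-1=g_i+z_i,\qquad s_i=u_i-u^*,\\
w_i=\frac1{N-3u_i},\qquad \lambda_i=w_i(1+g_i-z_i),\qquad \eta_i=\frac12-u_i-2g_i .
\end{gather*}
Put $s=\sum_i(s_i)_+$ and $q_i(y)=|M(y)\cap Z_i|$. Note that
\begin{equation}\label{sum}
\sum_is_i=\omega-\zeta\qquad\text{and}\qquad\zeta+\sum_iu_i=f+\omega\le0.811.
\end{equation}
Finally, we fix the constants
\[
\lambda=0.2486,\qquad k=0.497,\qquad \kappa=0.035.
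\]

\begin{lemma}\label{par}
For each $i$, we have $g\ge g_i$ on $Z_i$, and
\[
u_i\le0.485,\qquad w_i\le0.39,\qquad w_iz_i\le0.153,\qquad\lambda_i\ge\lambda,\qquad\eta_i\ge0.14-s_i\ge-0.175.
\]
\end{lemma}
\begin{proof}
Let $y\in Z_i$. If $y\in E_i$, then $g(y)\ge g_i$. Otherwise $h(y)\ge0.7+0.75-\omega_i\ge1.15$, and again $g(y)\ge g_i$. By \eqref{per} and \eqref{mon},
\[
0.75z_i\le\partial(A_i)-0.4b_i\le g_i(N-1-2g_i+\omega_i)\le g_i(3.3217-2g_i).
\]
Hence $z_i\le0.3912$ and $z_i\le4.5g_i$. The first bound gives the estimates for $u_i$, $w_i$ and $w_iz_i$. The second gives $(N-3)z_i\le(N+3)g_i$, which is equivalent to $\lambda_i\ge1/N$; and $1/N>\lambda$. The estimate for $\eta_i$ follows from $g_i\le0.0936$.
\end{proof}

\begin{lemma}\label{blk}
For each $i$,
\begin{align*}
g(A_i')+g(Z_i)\ge{}& C(u_i)-(1+|B_i|w_i)\eps_i+\lambda_i\eb(A_i,V\setminus B_i)\\
&+w_i\int_{y\in Z_i}\int_{M(y)\setminus B_i}(2g+\eta_i).
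\end{align*}
\end{lemma}
\begin{proof}
Write $e=\eb(A_i,V\setminus B_i)$, $e'=\eb(Z_i,V\setminus B_i)$ and $K=g(B_i)+u_i(1-u_i)$. Then $\partial(B_i)=e+e'$. Lemma \ref{set} with $B=B_i$ and $v=x_i$ gives
\[
2(L-|B_i|)g_i\ge K+e-e'+\int_{Z_i}(z_i-q_i).
\]
For $v=y\in Z_i$, we have $|O|\le\frac12$ and $|D|\le\frac14+g_i+z_i-q_i(y)$. So Lemma \ref{set} gives
\[
2(L-|B_i|)g(y)\ge K-e-e'+\int_{M(y)\setminus B_i}\Big(2g+\frac32-2g_i\Big)-(z_i-q_i(y)).
\]
Multiply the first inequality by $1+g_i$, and add the integral of the second over $Z_i$. We obtain
\[
2(L-|B_i|)\big((1+g_i)g_i+g(Z_i)\big)\ge|B_i|K+(1+g_i-z_i)e+\int_{y\in Z_i}\int_{M(y)\setminus B_i}(2g+\eta_i).
\]
Now use \eqref{mon} on the left and $g(B_i)\ge g(A_i')+g(Z_i)$ on the right. The lemma follows on dividing by $2L-3|B_i|=1/w_i$.
\end{proof}

We add the inequalities of Lemma \ref{blk} over $i$. For $y\in Z$, let $p(y)=|M(y)\cap U|$. Then
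\[
\sigma=\sum_i\eb(A_i,U\setminus A_i)+\int_Z\Big(\sum_ic_i-p\Big).
\]
A vertex $y\in Z_i$ contributes to $\sum_{i'}\lambda_{i'}\eb(A_{i'},V\setminus B_{i'})$, per unit of weight, at least
\[
\lambda\sum_{i'\ne i}c_{i'}(y)=\lambda\Big(\sum_{i'}c_{i'}(y)-p(y)\Big)+\lambda|M(y)\cap(U\setminus A_i)|.
\]
Since $w_i\eta_i\ge-\lambda$, the last term absorbs the part of the double integral in Lemma \ref{blk} coming from $M(y)\cap(U\setminus A_i)$. The missing pairs between different sets $Z_i$ contribute at least $-J$ to the double integrals, where
\[
J=0.153\sum_i(s_i-0.14)_+\sum_{i'\ne i}z_{i'}.
\]
The sets $A_i'$, $Z_i$ and $Y$ partition $V$. Therefore
\begin{equation}\label{main}
g(V)\ge\sum_iC(u_i)-\sum_i(1+|B_i|w_i)\eps_i+\lambda\sigma-J+\int_Y\Phi,
\end{equation}
where
\[
\Phi(y)=g(y)+\lambda p(y)+\sum_i(\lambda_i-\lambda)c_i(y)+\sum_iw_iq_i(y)\big(2g(y)+\eta_i\big).
\]
It remains to estimate the last integral.

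\begin{lemma}\label{rest}
$\displaystyle\int_Y\Phi\ge\zeta\,(\nu-\kappa\zeta-0.153s-0.925\eps-0.28\omega)$.
\end{lemma}
\begin{proof}
For $y\in Y$, put
\[
\Psi(y)=\Phi(y)+k\big(|M(y)\cap Y|\,g(y)-g(M(y)\cap Y)\big)+\kappa\zeta+0.153s.
\]
By symmetry, the term multiplied by $k$ has integral zero over $Y$. So it suffices to prove that
\begin{equation}\label{goal}
\Psi(y)\ge\nu-0.925\eps-0.28\omega\qquad\text{for every }y\in Y.
\end{equation}
Fix $y\in Y$, and write $\gamma=g(y)$, $c_i=c_i(y)$ and $q_i=q_i(y)$. Let $Q=M(y)\cap Z$, $q=|Q|$, $r=z-q$ and $\alpha=1+\lambda+kq$. Then $p(y)=1+\gamma-q$ and $\sum_i(z_i-q_i)\le r$. By Lemma \ref{par},
\begin{equation}\label{gQ}
g(Q)\ge g(M(y)\cap Y)+\sum_iq_ig_i.
\end{equation}

Put $\beta_i=w_i(0.191-0.975g_i)\ge0$. We have $2w_i\ge k\ge1.025w_i$. Considering $s_i\le0$ and $s_i>0$ separately, we also have $w_i(0.309-u_i+(s_i)_+)\ge(0.309-u^*)/L>\kappa$ and $w_i(0.191-(s_i)_+)\le0.191/L<0.055$. Hence
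\begin{equation}\label{beta}
w_i(2\gamma+\eta_i)-\beta_i\ge k(\gamma-g_i)+\kappa-w_i(s_i)_+,\qquad \beta_i\le0.055+w_i(s_i)_+ .
\end{equation}
If $\gamma>\frac14$, then \eqref{gQ}, \eqref{beta} and $\lambda_i\ge\lambda$ give
\[
\Psi(y)\ge\alpha\gamma-kg(Q)+\lambda-(\lambda-\kappa)q>0.34,
\]
because $g(Q)<0.1413$ and $q\le0.69$. Thus \eqref{goal} holds in this case.

From now on, assume $\gamma\le\frac14$. Then $c_i<\frac34$ for all $i$, by the definition of $Y$. Since
\[
\lambda_i=\frac{1+g_i}{N-3g_i}-w_iz_i\frac{N-3-6g_i}{N-3g_i}\ge\lambda+0.434g_i-w_iz_i(0.2541-1.3g_i),
\]
we have $(\lambda_i-\lambda)c_i\ge0.434c_ig_i-\beta_iz_i$. Write $z_i=q_i+(z_i-q_i)$, and apply the two inequalities in \eqref{beta} to the two summands. Together with \eqref{gQ}, this gives
\begin{equation}\label{F}
\Psi(y)\ge\alpha\gamma-kg(Q)+\lambda-(\lambda-\kappa)q-0.055r+0.434\sum_ic_ig_i.
\end{equation}

We record a bound for the middle terms. Let $0.07\le t\le0.11$, and put $z_0=f-\Gamma\ge0.379$. Using $q=z_0+\omega-r$ and $(z_0-0.379)(t-0.07)\ge0$, we get
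\begin{equation}\label{lin}
\begin{split}
&\alpha t+\lambda-(\lambda-\kappa)q-0.055r\\
&\qquad\ge0.144+1.436t+0.178\Gamma+0.103r-(0.2136-kt)\omega.
\end{split}
\end{equation}
Note that $0.144+0.1564>\nu$. We distinguish two cases.

\medskip
\textbf{Case 1.} $c_i\ge0.43-\Gamma+2g_i$ for some $i$.

Apply Lemma \ref{cnt} to $y$ and $x_i$. By \eqref{mon},
\[
(2.511-c_i)\gamma\ge c_i(1+g_i-c_i)-g_i(1.511-g_i)+g(Q)-\eps.
\]
Let $t$ be given by Lemma \ref{n1} with $x=g_i$ and $c=c_i$, and put $R=2.511-c_i$. Then $R(\gamma-t)\ge g(Q)-\eps$. As $q\le0.69$ and $1.761\le R\le2.511$, we have $k\le\alpha/R\le0.925$. Hence
\[
\alpha\gamma-kg(Q)\ge\alpha t-0.925\eps.
\]
If $c_i\le0.7$, then \eqref{goal} follows from \eqref{F}, \eqref{lin} and Lemma \ref{n1}(i).

If $c_i>0.7$, then also $(\alpha-0.1)/R\ge k$, and so
\[
\alpha\gamma-kg(Q)\ge\alpha t+0.1(\gamma-t)-0.925\eps.
\]
Moreover, $\gamma+r=p(y)-1+z\ge c_i-0.49-\Gamma$. Now \eqref{goal} follows from \eqref{F}, \eqref{lin} and Lemma \ref{n1}(ii).

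\medskip
\textbf{Case 2.} $c_i<0.43-\Gamma+2g_i$ for every $i$.

Apply Lemma \ref{cnt} to $y,x_1,x_2,x_3$, giving $y$ the index $0$. Then $\Omega=p(y)+\omega$ and $\delta_0=\Omega-\omega$. For distinct $i,i'\ge1$, we have
\[
\pi_{0i}\le c_i\le0.43-\Gamma+2g_i\qquad\text{and}\qquad\pi_{ii'}\le\omega\le0.3\le0.43-\Gamma+2g_i+2g_{i'}.
\]
Hence $\frac12\sum\pi^2\le\frac12(0.43-\Gamma)\Omega+\sum_{i\ge1}\delta_ig_i$, where the first sum is over all six pairs. By \eqref{mon}, $g(W)\ge\Gamma+\Gamma^2/3-\eps+g(Q)$. Thus
\[
(L-1+\omega)\gamma\ge\Omega\Big(0.785+\frac\Gamma2+\gamma-\frac\Omega2\Big)-(L-2)\Gamma+\frac{\Gamma^2}3+g(Q)-\eps.
\]
Write $\Omega=\theta+\gamma$, where $\theta=1-f+\Gamma+r\le1+\omega\le1.3$. The first term on the right is at least
\[
0.5404(1-f+\Gamma)+r\Big(0.5404-\frac\theta2\Big)+\gamma\Big(0.785+\frac\Gamma2\Big)+\frac{\gamma^2}2.
\]
Put $R=1.626-\Gamma/2+\omega$. Since $\gamma^2/2\ge0.1\gamma-0.005$, we obtain
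\[
R\gamma\ge0.2593-0.971\Gamma+\frac{\Gamma^2}3+g(Q)-\eps-0.11r.
\]
Let $t$ be given by Lemma \ref{n2} with $x=g_1$. By part (i) of that lemma,
\[
R(\gamma-t)\ge g(Q)-(\eps+0.11r+t\omega).
\]
As $\alpha\le1.5025-k\Gamma+k\omega$, we again have $k\le\alpha/R\le0.925$. Hence
\[
\alpha\gamma-kg(Q)\ge\alpha t-0.925(\eps+0.11r+t\omega).
\]
Furthermore, $\sum_ic_ig_i\ge g_1p(y)\ge g_1(0.489+\Gamma-\omega)$. We insert these two bounds and \eqref{lin} into \eqref{F}. The coefficient of $r$ is $0.103-0.925\cdot0.11>0$. The coefficient of $-\omega$ is $0.2136+0.428t+0.434g_1\le0.28$. So \eqref{goal} follows from Lemma \ref{n2}(ii).
\end{proof}

\noindent\textbf{\textit{Proof of Theorem \ref{t1}.}}
By \eqref{sum},
\[
1+|B_i|w_i+0.925\zeta\le1+\frac{1+u_i}{N-3u_i}+0.925(0.811-u_i)\le2.
\]
Here the middle expression is convex in $u_i$, and it is less than $2$ at $u_i=0$ and at $u_i=0.485$. Combining \eqref{tot}, \eqref{sum} and \eqref{main} with Lemmas \ref{tan} and \ref{rest}, we get
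\begin{equation}\label{end}
0\ge\Big(\sum_iT(s_i)-\kappa\zeta^2-0.153s\zeta-J\Big)+\big(\nu\omega+\lambda\sigma-2\eps-0.28\zeta\omega\big).
\end{equation}
By \eqref{mon}, \eqref{sig} and $\zeta\le0.69$, the second bracket is at least $0.093\omega+0.01b$. We claim that the first bracket is at least $P-0.086\omega$, where $P\ge0$, and $P=0$ only if $\zeta=s=0$. Let $D=\sum_i(-s_i)_+=\zeta+s-\omega$.

If $s=0$, then $J=0$ and $\sum_iT(s_i)\ge D^2/27\ge\zeta^2/27-0.052\omega$. We may take $P=(\frac1{27}-\kappa)\zeta^2$.

If $s>0$, then at most two of the $s_i$ are negative. Hence $D\le2u^*$, and
\[
\sum_iT(s_i)\ge\frac{D^2}{18}=\frac{(\zeta+s)^2-\omega(2D+\omega)}{18}\ge\frac{(\zeta+s)^2}{18}-0.055\omega.
\]
By \eqref{sum} and $u_i\le0.485$, we have $\sum_{i'\ne i}z_{i'}\le0.341-s_i+\omega$ and $\sum_i(s_i-0.14)_+\le0.2$. Since $(x-0.14)(0.341-x)\le0.215x^2$ for all real $x$, it follows that $J\le0.033s^2+0.031\omega$. We may therefore take
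\[
P=0.0205\zeta^2-0.042\zeta s+0.0225s^2,
\]
which is positive definite. This proves the claim.

Now \eqref{end} forces $\omega=b=\zeta=s=0$. So $B_1,B_2,B_3$ partition $V$, each $u_i$ equals $u^*$, and each $B_i$ has $n/3$ vertices. Since $\lambda_i,\eta_i>0$ and $\eps_i=0$, Lemma \ref{blk} and \eqref{tot} give $g(B_i)=C(u^*)$ and $\partial(B_i)=0$. Thus $m=\frac{19}{54}n^2$, and $G$ is the join of the three graphs $G[B_i]$.

For $v\in B_i$, let $D_v$ be the set of neighbors of $v$ in $B_i$. Lemma \ref{set} says that
\[
2(L-|B_i|)g(v)\ge g(B_i)+u^*(1-u^*)+|D_v|^2-\eb(D_v,D_v).
\]
Because $g(B_i)=C(u^*)$, the average of the left side over $B_i$ equals $g(B_i)+u^*(1-u^*)$. Hence $g$ is constant and every $D_v$ is independent. So $G$ is $\frac{19n}{27}$-regular, and each $G[B_i]$ is triangle-free and $\frac n{27}$-regular.

Conversely, such a join has $m=\frac{19}{54}n^2$ edges, and each of its vertices lies in $\frac{n^2}9+3\cdot\frac n3\cdot\frac n{27}=m-\frac{11}{54}n^2$ triangles. $\hfill\square$

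\begin{remark}
Lemma \ref{cnt} resembles the weighted double counting of Zhao, You, Zeng and Zhang \cite{ZYZZ}, whose unweighted form goes back to \cite{KN}. Where they use the Perron equation, we use \eqref{per}, which is an inequality of the same shape for the non-negative vector $g$ on the complement of $G$. We add it over at most four vertices, and sort all vertices by how many of these they are non-adjacent to. The choice of $x_1,x_2,x_3$ is a variant of the familiar greedy construction of a clique from vertices of largest degree; see, e.g., \cite{BN2}.
\end{remark}

\section{The proof of Theorem \ref{t2}}\label{p2}

We use the correspondence between $3$-graphs and link graphs from \cite{FMZ}.

\medskip
\noindent\textbf{\textit{Proof of Theorem \ref{t2}.}}
Let $H$ be a $3$-graph on $n+1$ vertices with minimum vertex degree $\delta$, and let $v$ be a vertex in no tetrahedron. Let $G$ be the link graph of $v$, whose edges are the pairs $xy$ with $vxy\in E(H)$. Then $G$ has $n$ vertices and at least $\delta$ edges. No triangle of $G$ is an edge of $H$, so $\delta\le\binom n2-t_{\max}(G)$. If $\delta\ge\frac{19}{54}n^2$, then Theorem \ref{t1} gives $t_{\max}(G)\ge\frac4{27}n^2$, and hence $\delta<\frac{19}{54}n^2$, a contradiction. This proves the upper bound.

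For the lower bound, first let $54\mid n$, and let $G$ be the join of three bipartite $\frac n{27}$-regular graphs of order $\frac n3$. Take all triples that are not triangles of $G$, and add a new vertex $v$ with link graph $G$. Then $v$ lies in no tetrahedron. Its degree is $\frac{19}{54}n^2$, and every other degree is at least $\binom{n-1}2-\frac4{27}n^2=\frac{19}{54}n^2-O(n)$. All other orders are obtained by deleting at most $53$ vertices other than $v$, which lowers each degree by $O(n)$. $\hfill\square$

\medskip
Theorem \ref{t1} also yields the other half of Conjecture \ref{conj}.

\begin{corollary}\label{cor}
$\tau(\frac{19}{27})=\frac8{27}$.
\end{corollary}
\begin{proof}
The graphs $G$ just constructed give the upper bound. Conversely, let $G$ have $n$ vertices and at least $\frac{19}{27}\binom n2$ edges, where $n$ is large. If $G$ has at least $\frac{19}{54}n^2$ edges, then Theorem \ref{t1} applies directly. Otherwise the complement of $G$ has at least $n^2/8$ edges, and it is a union of $n$ matchings. Add the three largest of these to $G$. This adds at least $\frac38n>\frac{19}{54}n$ edges and increases each $t(x)$ by $O(n)$. By Theorem \ref{t1}, $t_{\max}(G)\ge\frac4{27}n^2-O(n)$.
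\end{proof}

\section{Further work}\label{fur}

Theorem \ref{t2} leaves an error term of linear order.

\begin{problem}
Determine $c_1(n,K_4^{(3)})$ exactly for all large $n$.
\end{problem}

Lemmas \ref{cnt} and \ref{set} hold for any $L\ge2$ for which \eqref{loc} is satisfied. The remaining estimates are tuned to the density $\frac{19}{27}$, and we do not determine $\tau$ at any other density. The next natural case is the interval on which balanced joins of three regular triangle-free graphs lead from the Tur\'an graph to our extremal graphs. The value below is the one predicted in \cite{FMZ}.

\begin{problem}
Is $\tau(\rho)=2\rho-\frac{10}9$ for all $\frac23\le\rho\le\frac{19}{27}$?
\end{problem}

\end{document}
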